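\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ks}{\operatorname{ks}}

\title{A short proof of Kreck's classification theorem for $1$-connected $7$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of \cite{K18}. This theorem uses the
signature and characteristic numbers of a bordism to decide whether two
$1$-connected $7$-manifolds with torsion free second homology are diffeomorphic,
and whether a diffeomorphism of such a $6$-manifold is isotopic to the identity.
Both parts follow from one argument with Lefschetz duality. The version for
topological manifolds is false as stated. We give a counterexample, and we prove
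that version after adding a necessary condition on the Kirby--Siebenmann class.
\end{abstract}

\section{Introduction}

We reprove a theorem of Kreck (\cite{K18}, Theorem 5) directly from the basic
facts of simply connected surgery. Here we describe it for closed spin manifolds.
The general statement, which includes non-spin manifolds and isotopies in
dimension $6$, is Theorem 3 in section 2. Manifolds are compact and oriented, and
coefficients are integral unless we say otherwise.

Let $B=K(\Z^n,2)\times K(\Z^m,4)\times BSpin$, regarded as a fibration over $BSO$.
A {\bf $B$-structure} on a manifold is a lift of its normal Gauss map to $B$. Let
$M$ be closed and $1$-connected with $H_2(M)$ torsion free. A {\bf polarization}
of $M$ is a $B$-structure $\bar\nu:M\to B$ for which $\bar\nu^*$ is bijective on
$H^2$ and surjective on $H^4$. For instance, a basis of $H^2(M)$ and a system of
generators of $H^4(M)$ provide one. Given polarized manifolds $(M,\bar\nu)$ and
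$(M',\bar\nu')$, a {\bf multiplicative tangential isomorphism} consists of
isomorphisms $g:H^2(M')\to H^2(M)$ and $h:H^4(M')\to H^4(M)$ with
$g\circ(\bar\nu')^*=\bar\nu^*$ and $h\circ(\bar\nu')^*=\bar\nu^*$. Such a pair
automatically respects cup products.

For an $8$-manifold $W$ with $B$-structure $l$, we say that a class $x$ of $B$
{\bf vanishes on} a subspace of $W$ if $l^*x$ restricts to zero there. The
conditions in Kreck's theorem are
\begin{itemize}
\item[(1)] $\sign(W)=0$,
\item[(2)] $\langle l^*x\cup l^*y,[W,\partial W]\rangle=0$ whenever
$x,y\in H^4(B;\Q)$ vanish on $\partial W$.
\end{itemize}
To form the number in (2) one lifts $l^*x$ to $H^4(W,\partial W;\Q)$. The choice
of the lift does not matter because $y$ vanishes on $\partial W$.

\begin{theorem}[Kreck]
Let $M$ and $M'$ be closed $1$-connected smooth spin $7$-manifolds with torsion
free second homology. An orientation preserving diffeomorphism $M\to M'$ exists if
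and only if there are polarizations, a multiplicative tangential isomorphism
$(g,h)$, and a $B$-bordism between the polarized manifolds which satisfies
{\rm(1)} and {\rm(2)}. The diffeomorphism can be chosen to induce $(g,h)$.
\end{theorem}

The proof in \cite{K18} is a reduction to the case of finite $H^4(M)$. It splits
off a part of the surgery obstruction coming from the boundary and replaces all
homology and cohomology groups by subquotients, with their own exact sequences and
duality. It then applies to these subquotients the proof of \cite{K99}, Theorem 6,
and an algebraic proposition from that paper. Mapping tori need a further
adaptation. We know of no other proof. Recent work such as \cite{HL} quotes the
theorem.

Our proof makes no such reduction. After surgery below the middle dimension we
look at the kernel $P$ of $H_4(W)\to H_4(B)$ and make two observations.
\begin{itemize}
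\item[--] Surjectivity of the polarizations on $H^4$ makes $P$ a direct summand of
both $H_4(W,M)$ and $H_4(W,M')$.
\item[--] Condition (2) makes $P$ contain its own annihilator under the duality
between these two groups.
\end{itemize}
Each takes one paragraph, and because of the first, the second can be checked over
$\Q$. So the torsion of $H^4(M)$ and the linking form never appear. It follows
formally that $P$ modulo its radical is unimodular with the signature of $W$, and
surgery on the preimage of a Lagrangian gives an $h$-cobordism.

The framework is Kreck's modified surgery. Our last step is the simply connected
case of the argument for \cite{K99}, Theorem 3, which we write out. The idea of
obtaining the surgery classes from a Lagrangian of a unimodular quotient form also
goes back to \cite{K99}. Crowley and Skopenkov have related constructions for
certain $7$-manifolds with boundary (\cite{CS}, section 4). Our contribution is
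the direct route through the two observations. It handles arbitrary $H^4(M)$ and
mapping tori at the same time.

In \cite{K18} the theorem is also asserted, with the same conditions, for
topological manifolds and bordisms, where $BSTOP$ takes the place of $BSO$. This
assertion is not correct.

\begin{proposition}
There are smooth polarized $1$-connected spin manifolds $M$ and $M'$ with the
cohomology ring of $S^2\times S^5$, a multiplicative tangential isomorphism, and a
topological bordism between them over $K(\Z,2)\times BTopSpin$ satisfying {\rm(1)}
and {\rm(2)}, such that no orientation preserving homeomorphism $M\to M'$ exists.
\end{proposition}

The cause is the torsion in $H_4(BTopSpin)$. Compare the correction \cite{KS98} to
the homeomorphism classification of Kreck and Stolz. Thus we prove the smooth
theorem exactly as stated in \cite{K18}, and the topological theorem with one more
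condition, which is again necessary. Proposition 2 is proved in section 3 and is
not used elsewhere.

\section{Main theorem}

We use the following standard results. In (A) and (B), $(W,l)$ is an
$8$-dimensional $B$-manifold, where $B$ is any $1$-connected space of finite type
fibred over $BSO$.
\begin{itemize}
\item[(A)] Surgeries in the interior of $W$, compatible with the $B$-structure,
make $l$ a $4$-equivalence (\cite{K99}, Proposition 4).
\item[(B)] Let $W$ be $1$-connected, and let $u_1,\dots,u_r\in H_4(W)$ come from
the kernel of $\pi_4(W)\to\pi_4(B)$. If $u_s\cdot u_t=0$ for all $s,t$, then these
classes are represented by disjoint embeddings of $S^4\times D^4$ in the interior
of $W$, and $l$ extends over the trace of the surgeries on them. This is the
Whitney trick (\cite{Wa}, Theorems 1.1 and 5.2). The self-intersection invariant
of a framed immersed $4$-sphere $u$ is $\frac12u\cdot u$, so it gives no further
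condition.
\item[(C)] A unimodular symmetric bilinear form over $\Z$ with signature zero has
a Lagrangian, that is, a direct summand of half rank on which the form is zero
(\cite{MH}, Chapter II).
\item[(D)] A $1$-connected $h$-cobordism of dimension at least $6$ is a product.
If its ends have boundary, a given product structure between the boundaries
extends \cite{Sm}.
\item[(E)] Pseudo-isotopic diffeomorphisms of a closed $1$-connected manifold of
dimension at least $6$ are isotopic \cite{Ce}.
\end{itemize}
They also hold for topological manifolds and homeomorphisms, with $B$ fibred over
$BSTOP$. See \cite{Le} and \cite{KiSi}, Essays III and V, for (A), (B) and (D),
and \cite{BLR,Pe} for (E).

To include non-spin manifolds, fix $w\in H^2(K(\Z^n,2);\Z/2)$. Let $B(n,w)$ be the
homotopy pullback of
$$
K(\Z^n,2)\xrightarrow{\ w\ }K(\Z/2,2)\xleftarrow{\ w_2\ }BSO,
$$
and put $B(n,m,w)=B(n,w)\times K(\Z^m,4)$. For topological manifolds use $BSTOP$
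instead of $BSO$. The definitions of the introduction carry over to $B=B(n,m,w)$,
and the spin case is $w=0$.

Let $\bar\nu$ be a polarization of a $6$-manifold $N$, and let $\varphi$ be an
orientation preserving diffeomorphism of $N$, with mapping torus
$$
N_\varphi=N\times[0,2]\,/\,(p,2)\sim(\varphi(p),0).
$$
A $B$-structure on $N_\varphi$ is {\bf good} if it restricts to $\bar\nu$ on the
fibre, and $H_4(N_\varphi)$ and $H_4(N)$ have the same image in $H_4(B)$.

\begin{theorem}[Parts a) and b) are \cite{K18}, Theorem 5]
~\\
{\rm a)} Let $M$ and $M'$ be closed $1$-connected smooth $7$-manifolds with
torsion free second homology. An orientation preserving diffeomorphism $M\to M'$
exists if and only if there are polarizations in some $B=B(n,m,w)$, a
multiplicative tangential isomorphism $(g,h)$, and a $B$-bordism $(W,l)$ between
the polarized manifolds which satisfies {\rm(1)} and {\rm(2)}. The diffeomorphism
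can be chosen to induce $(g,h)$.

\smallskip\noindent
{\rm b)} Let $N$ be a closed $1$-connected smooth $6$-manifold with torsion free
second homology, with a fixed polarization in $B=B(n,m,w)$. An orientation
preserving diffeomorphism $\varphi$ of $N$ is isotopic to the identity if and only
if it acts trivially on $H_*(N)$ and $N_\varphi$, with some good $B$-structure,
bounds a $B$-manifold $(W,l)$ which satisfies {\rm(1)} and {\rm(2)}.

\smallskip\noindent
{\rm c)} Parts {\rm a)} and {\rm b)} hold for topological manifolds, bordisms and
homeomorphisms if we add to {\rm(1)} and {\rm(2)} the condition
\begin{itemize}
\item[\rm(3)] the Kirby--Siebenmann class $\ks(W)\in H^4(W;\Z/2)$ is the reduction
of $l^*c$ for some $c\in H^4(B)$.
\end{itemize}
\end{theorem}

Condition (3) is satisfied whenever $\ks(W)=0$, in particular if the normal bundle
of $W$ lifts to $BSO$. All three parts come from the next statement, in which the
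special form of $B$ plays no role.

\begin{proposition}
Let $B$ be a $1$-connected space of finite type, fibred over $BSO$, with $H_4(B)$
torsion free. Let $(W,l)$ be an $8$-dimensional $B$-manifold which satisfies
{\rm(1)} and {\rm(2)}. Let $\partial W=M_0\cup-M_1$, where
$M_0\cap M_1=\partial M_0=\partial M_1$ may be empty. Assume that
\begin{itemize}
\item[\rm(i)] $l|_{M_i}$ is a $3$-equivalence and $H^4(B)\to H^4(M_i)$ is onto,
for $i=0,1$;
\item[\rm(ii)] a class in $H^4(B;\Q)$ which vanishes on $M_0$ or on $M_1$ vanishes
on $\partial W$;
\item[\rm(iii)] $H_3(M_0;\Q)\to H_3(\partial W;\Q)$ is injective.
\end{itemize}
Then there is an orientation preserving diffeomorphism $f:M_0\to M_1$ which is the
identity on the common boundary and satisfies $l\circ f\simeq l|_{M_0}$. The same
holds for topological manifolds and homeomorphisms if $B$ is fibred over $BSTOP$.
\end{proposition}

\begin{proof}
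If $W_1$ arises from $W$ by surgeries as in (A), then $W\cup-W_1$ bounds over $B$.
By additivity, $W_1$ has the same signature and the same numbers (2) as $W$. So we
may assume that $l$ is a $4$-equivalence. Then $W$ is $1$-connected, and (i) gives
$$
H_k(W,M_i)=0\quad\text{for }k\le3\text{ and }i=0,1. \eqno(*)
$$
Lefschetz duality $H_k(W,M_i)\cong H^{8-k}(W,M_{1-i})$ and the universal
coefficient theorem show that $V_i:=H_4(W,M_i)$ is free, that all other homology
groups of $(W,M_i)$ are zero, and that the intersection pairing
$V_0\times V_1\to\Z$ is unimodular. The natural maps $j_i:H_4(W)\to V_i$ satisfy
$j_0a\cdot j_1b=a\cdot b$. Put
$$
P=\ker\bigl(l_*:H_4(W)\to H_4(B)\bigr)/\text{torsion}.
$$
Since $H_4(B)$ is torsion free, $P$ is a direct summand of $H_4(W)/\text{torsion}$.
The maps $j_i$ and the intersection form are defined on $P$. We write $A^*$ for
$\operatorname{Hom}(A,\Z)$.

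\medskip\noindent
{\bf Step 1.} {\it The maps $j_i:P\to V_i$ are split injective.}

As $P$ is a summand, any element of $P^*$ is given by evaluating a class
$a\in H^4(W)$. By (i) there is $b\in H^4(B)$ such that $a-l^*b$ restricts to zero
on $M_i$, and hence comes from $H^4(W,M_i)=V_i^*$. The classes $a$ and $a-l^*b$
agree on $P$. Thus $V_i^*\to P^*$ is onto, which is the claim.

\medskip\noindent
{\bf Step 2.} {\it If $z\in V_0$ and $z\cdot j_1P=0$, then $z\in j_0P$.}

By Step 1 the group $V_0/j_0P$ is torsion free, so we may use rational
coefficients throughout this step. Take the dual of $z$ in $H^4(W,M_1)$ and map it
to $H^4(W)$. The resulting class is zero on $\ker l_*$, so it equals $l^*x$ for
some $x\in H^4(B)$. By construction $x$ vanishes on $M_1$, and by (ii) it vanishes
on $\partial W$. But $l^*x|_{\partial W}$ is, up to sign, Poincar\'e dual to the
image of $\partial z\in H_3(M_0)$ in $H_3(\partial W)$. So (iii) gives
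$\partial z=0$, and $z=j_0v$ for some $v\in H_4(W)$.

The dual of $v$ in $H^4(W,\partial W)$ is a lift of $l^*x$. Hence, for every
$y\in H^4(B)$ which vanishes on $M_0$, conditions (ii) and (2) give
$$
\langle y,l_*v\rangle=\langle l^*x\cup l^*y,[W,\partial W]\rangle=0 .
$$
This says that $l_*v$ lies in the image of $H_4(M_0)\to H_4(B)$. By subtracting
from $v$ a class which comes from $M_0$ we achieve $l_*v=0$, and we still have
$j_0v=z$.

\medskip\noindent
{\bf Step 3.} {\it There is a direct summand $U\subset P$ with $U\cdot U=0$ and
$2\rank U=\rank V_0$.}

Let $R$ be the radical of the form on $P$, and consider the map $V_0\to P^*$ which
sends $z$ to $z\cdot j_1(-)$. It is onto by Step 1, and its kernel is $j_0R$ by
Step 2. So we have an exact sequence
$$
0\longrightarrow R\xrightarrow{\ j_0\ }V_0\longrightarrow P^*\longrightarrow0 .
$$
It shows that $\rank V_0=\rank P+\rank R$. It also identifies the cokernel of the
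adjoint $P\to P^*$ with the torsion free group $V_0/j_0P$. The cokernel of
$P/R\to(P/R)^*$ is a finite subgroup of this cokernel, so it is zero. Thus the
form on $P/R$ is unimodular.

To find its signature, let $H$ be $H_4(W;\Q)$ modulo its radical, and let
$\bar P\subset H$ be the image of $P\otimes\Q$. If $v\in H_4(W;\Q)$ is orthogonal
to $P$, then Step 2 gives $p\in P\otimes\Q$ with $j_0(v-p)=0$, so $v-p$ lies in
the radical. Therefore $\bar P^\perp\subset\bar P$. It follows that $H$ is the
orthogonal sum of a hyperbolic form and $\bar P/\bar P^\perp\cong(P/R)\otimes\Q$,
and by (1) the signature of $P/R$ is zero.

By (C), $P/R$ has a Lagrangian. Its preimage $U$ is a direct summand of $P$ with
$U\cdot U=0$ and $2\rank U=\rank P+\rank R=\rank V_0$.

\medskip\noindent
{\bf Step 4.} {\it Surgery on a basis of $U$ gives an $h$-cobordism.}

Lift a basis of $U$ to classes $u_1,\dots,u_r\in\ker l_*$. They come from
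$H_5(B,W)$, which equals $\pi_5(B,W)$ by the Hurewicz theorem, so (B) applies. Let
$X\subset W$ be the complement of the interiors of the $r$ copies of
$S^4\times D^4$. Let $W'$ be the result of the surgeries, the union of $X$ with $r$
copies of $D^5\times S^3$. Up to homotopy, $W$ is obtained from $X$ by attaching
cells of dimensions $4$ and $8$, and $W'$ by attaching cells of dimensions $5$ and
$8$. In particular $X$ and $W'$ are $1$-connected.

The map $V_i\to H_4(W,X)\cong U^*$ records the intersection numbers with
$u_1,\dots,u_r$. It is onto, because $j_{1-i}:U\to V_{1-i}$ is split injective and
the pairing is unimodular. The sequence of the triple $(W,X,M_i)$ now gives
$H_k(X,M_i)=0$ for $k\le3$. Hence $W'$ satisfies $(*)$. As for $W$, the homology
of $(W',M_0)$ and of $(W',M_1)$ is then free and concentrated in degree $4$, and
the two groups are dual. Each surgery lowers the Euler characteristic by $2$, so
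their rank is
$$
\chi(W',M_0)=\chi(W,M_0)-2r=\rank V_0-2r=0 .
$$
Since $M_0$, $M_1$ and $W'$ are $1$-connected, both inclusions $M_i\to W'$ are
homotopy equivalences.

Finally we apply (D), using a bicollar of $M_0\cap M_1$ in $\partial W'$ as the
product between the boundaries. We get an orientation preserving diffeomorphism
$f:M_0\to M_1$ which is the identity on the boundary and is homotopic in $W'$ to
the inclusion of $M_0$. As $l|_{\partial W}$ extends over $W'$, we have
$l\circ f\simeq l|_{M_0}$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
We begin with necessity. In a), identify $M'$ with $M$ by the given map, choose a
polarization and take $W=M\times[0,1]$. In b), $\varphi$ acts trivially on
homology, an isotopy identifies $N_\varphi$ with $N\times S^1$, and we take
$W=N\times D^2$. In both cases $l$ is pulled back from the first factor, and in b)
its restriction to the boundary is good. The map $H_4(\partial W)\to H_4(W)$ is
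onto. So the intersection form is zero, and a rational class which vanishes on
$\partial W$ vanishes on $W$. This gives (1) and (2). The group $H^5(W)$ is
isomorphic to $H_2(M)$ or to $H_1(N)$, so it is torsion free and every class in
$H^4(W;\Z/2)$ has an integral lift. Since $H^4(B)\to H^4(W)$ is onto, (3) holds in
the topological case.

For sufficiency in the smooth case we check the hypotheses of Proposition 4. The
fibre of $B\to K:=K(\Z^n,2)$ is $3$-connected. So $\pi_1(B)=\pi_3(B)=0$ and
$\pi_2(B)=\Z^n$, and every polarization is a $3$-equivalence. The Hurewicz theorem
gives $H_5(K,B)\cong\pi_4(B)$, and hence an exact sequence
$$
0=H_5(K)\longrightarrow\pi_4(B)\longrightarrow H_4(B)\longrightarrow H_4(K).
\eqno(**)
$$
The groups $\pi_4(B)=\Z^{m+1}$ and $H_4(K)$ are torsion free, so $H_4(B)$ is
torsion free.

a) Take $M_0=M$ and $M_1=M'$. Condition (i) holds for polarizations, and (iii)
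holds because $M$ is a component of $\partial W$. Since $h$ is an isomorphism,
$\bar\nu^*$ and $(\bar\nu')^*$ have the same kernel in degree $4$, which gives
(ii). The resulting diffeomorphism satisfies $f^*\circ(\bar\nu')^*=\bar\nu^*$. As
$(\bar\nu')^*$ is onto in degrees $2$ and $4$, it induces $g$ and $h$.

b) Take $M_0=N\times[0,1]$ and $M_1=N\times[1,2]$ in $N_\varphi$. Both deformation
retract to the fibre, so (i) holds, and (ii) holds because the structure is good.
By the Wang sequence, the kernel of $H_3(N)\to H_3(N_\varphi)$ is the image of
$\varphi_*-1$, which is zero. This gives (iii). The inverse
$N\times[1,2]\to N\times[0,1]$ of the resulting diffeomorphism sends $(p,1)$ to
$(p,1)$ and $(p,2)$ to $(\varphi(p),0)$. So $\varphi$ is pseudo-isotopic to the
identity, and (E) applies.

c) Only the torsion freeness of $H_4(B)$ fails. The space $BTopSpin$ is
$3$-connected, its fourth homotopy group is $\Z\oplus\Z/2$, and the universal
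class $\ks$ is non-zero on the element of order two \cite{HW,KiSi}. With $c$ as in
(3), let $B_c\to B$ be the homotopy fibre of
$$
\ks+(c\bmod2):B\longrightarrow K(\Z/2,4).
$$
By (3), $l$ lifts to $B_c$. The integral class $c$ is zero on the element of order
two in $\pi_4(B)=\Z^{m+1}\oplus\Z/2$, so the displayed map is non-zero on it.
Hence $\pi_4(B_c)$ is a torsion free subgroup of index two in $\pi_4(B)$, and the
other homotopy groups are unchanged. The sequence $(**)$ for $B_c$ shows that
$H_4(B_c)$ is torsion free. The lift still satisfies (i), because
$H^4(B)\to H^4(M_i)$ factors through $H^4(B_c)$. It satisfies (ii) and (2),
because $B_c\to B$ is a rational equivalence. So the topological case of
Proposition 4 applies over $B_c$, and we conclude as in a) and b).
\end{proof}

\section{An example with the cohomology ring of $S^2\times S^5$}

We show that condition (3) cannot be omitted. The two manifolds are among the
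sphere bundles over $\mathbb CP^2$ considered in \cite{K18}, and the number which
distinguishes them is the invariant $s_2$ of Kreck and Stolz \cite{KS88,KS98}. The
facts about $TOP/O$, $G/TOP$ and the topological surgery sequence which we use are
in \cite{KiSi}, Essays IV and V and Annex C.

\begin{proof}[Proof of Proposition 2]
Let $x$ generate $H^2(\mathbb CP^2)$. Let $D$ and $D'$ be the disc bundles of the
complex $2$-plane bundles over $\mathbb CP^2$ with $c_2=x^2$ and with $c_1=x$ and
$c_1=5x$ respectively. Both are spin manifolds. Since the Euler class is $x^2$,
both have intersection form $(1)$ and characteristic number $x^4=1$. The formula
$p_1=3x^2+c_1^2-2c_2$ gives
$$
p_1(D)=2x^2,\qquad p_1(D')=26x^2 .
$$
The boundaries $M=\partial D$ and $M'=\partial D'$ are $1$-connected, and by the
Gysin sequence they have the cohomology ring of $S^2\times S^5$. The class $x$
polarizes both, with $n=1$ and $m=0$. As $H^4(M)=H^4(M')=0$, the formula $g(x)=x$
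defines a multiplicative tangential isomorphism.

We first construct the bordism. Apart from the base point, the Thom space $D/M$
has one cell in each of the dimensions $4$, $6$ and $8$. The stable bundle
underlying a generator of $\pi_4(G/TOP)\cong\Z$ has rational Pontrjagin number
$\pm24$. Since $\pi_5(G/TOP)=\pi_7(G/TOP)=0$, either generator extends to a normal
invariant $D/M\to G/TOP$. The surgery obstruction maps $\pi_8(G/TOP)$
isomorphically to $L_8(\Z)$, so after a change on the top cell this normal
invariant has obstruction zero. We obtain a topological manifold $\widetilde D$
with boundary $M$ and a homotopy equivalence $\widetilde D\to D$ relative to $M$.
The Thom class restricts to $x^2$ on $D$. So, for the appropriate generator,
$$
p_1(\widetilde D)=2x^2+24x^2=26x^2
$$
in rational cohomology. By homotopy invariance $\widetilde D$ is spin, with
signature $1$ and $x^4=1$.

Now $W=\widetilde D\,\sharp\,(-D')$ is a bordism between $M$ and $M'$ over
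$B=K(\Z,2)\times BTopSpin$. The space $H^4(B;\Q)$ is spanned by $x^2$ and $p_1$.
The signature and the numbers $x^4$, $p_1x^2$ and $p_1^2$ agree for $\widetilde D$
and $D'$. So $W$ satisfies (1) and (2).

Suppose that there is an orientation preserving homeomorphism $M\to M'$. The only
non-zero homotopy group of $TOP/O$ below degree $7$ is $\pi_3=\Z/2$, and
$H^3(M;\Z/2)=0$. By smoothing theory, $M'$ is therefore orientation preserving
diffeomorphic to $M\,\sharp\,\Sigma$ for some homotopy sphere $\Sigma$. This
sphere bounds a $3$-connected parallelizable manifold $Q$ \cite{KM}. Glue the
boundary connected sum of $D$ and $Q$ to $-D'$. The result is a closed smooth spin
manifold $Y$ with a class $x\in H^2(Y)$ which restricts to $x$ on $D$ and to
$\pm x$ on $D'$. We have $\langle x^4,[Y]\rangle=1-1=0$ and
$\langle p_1x^2,[Y]\rangle=2-26=-24$. Hence
$$
\bigl\langle(e^x-1)\hat A(Y),[Y]\bigr\rangle
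=\Bigl\langle\frac{x^4}{24}-\frac{p_1x^2}{48},[Y]\Bigr\rangle=\frac12 .
$$
But this number is an integer for every closed smooth spin manifold \cite{AH}.
So there is no such homeomorphism.
\end{proof}

\end{document}
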